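\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\EH}{{\mathbb E}_{\rm Haar}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\mathrm{trace}\,}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}

\begin{document}

\title{A strong Szeg\H{o} limit theorem for tensor products of classical random matrices}
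\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We weight two independent Haar matrices from a unitary, orthogonal or symplectic group by $|R|^{2\gamma}$, where $R$ is the resultant of their characteristic polynomials. This amounts to evaluating a Fisher-Hartwig symbol on their tensor product. It leads to averages of Toeplitz and Toeplitz plus Hankel determinants whose number of singularities is proportional to their size. We prove the analogue of the Strong Szeg\H{o} Limit Theorem for these averages, with an explicit constant, for all $-1/2<\gamma<1$. This range cannot be enlarged. Equivalently, all smooth linear statistics are asymptotically Gaussian in a two-component log-gas whose components share their support and can pass through each other.
\end{abstract}

\section{Introduction}

Averages over the classical compact groups can be written as determinants, and we treat five families together. For $U(m)$ put $d=1$, $x=e^{i\theta}$ with $\theta\in[0,2\pi)$, and $\rho=1$. For $SO(2m)$, $SO(2m+1)$, $O^-(2m+1)$ and $Sp(2m)$ put $d=2$, $x=2\cos\theta$ with $\theta\in[0,\pi]$, and, respectively,
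\[
\rho=1,\quad |1-z|^2,\quad |1+z|^2,\quad |1-z^2|^2\qquad (z=e^{i\theta}).
\]
When $d=2$, all symbols, weights and test functions are even in $\theta$. Let $X=(\theta_1,\dots,\theta_m)$ be the nontrivial eigenangles of a Haar matrix, and put $\Delta(X)=\prod_{j<k}(x_j-x_k)$. By Weyl's formula the average of $\prod a(\theta_j)$ is $D_m(\rho a)/D_m(\rho)$, where
\be\label{Dm}
D_m(w)=\frac{1}{m!}\int|\Delta(X)|^2\prod_{j=1}^m w(\theta_j)\frac{d\theta_j}{2\pi}.
\ee
This average equals $\det(a_{j-k})$ in the unitary case. In the other cases it equals
\[
\tfrac12\det(a_{j-k}+a_{j+k}),\qquad \det(a_{j-k}\mp a_{j+k+1}),\qquad \det(a_{j-k}-a_{j+k+2}).
\]

Write $f(X)=\sum f(\theta_j)$ for a linear statistic, and let $F\ell^1_1$ be the Banach algebra of functions with $\sum(1+|k|)|f_k|<\iy$. For $f$ in this algebra,
\be\label{szego}
\EH\, e^{f(X)}\sim\exp\Big(mf_0+c(f)+\tfrac12\la f,f\ra\Big),\qquad
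\la f,g\ra=\frac1d\sum_{k\in\Z}|k|f_kg_{-k},
\ee
where for the five families $c(f)$ is
\[
0,\qquad \sum_{k\ge1}f_{2k},\qquad \mp\sum_{k\ge1}f_{2k-1},\qquad -\sum_{k\ge1}f_{2k}.
\]
The unitary case is the Strong Szeg\H{o} Limit Theorem. For the others see Johansson \cite{J1} and Basor and Ehrhardt \cite{BE}. The latter paper proves exact identities for these determinants and sets the goal of extending the theorem to both smooth and singular symbols. Symbols with a fixed number of Fisher-Hartwig singularities are now well understood \cite{DIK,F}. They describe the moments of characteristic polynomials, which model the moments of $L$-functions \cite{KS}.

These results concern the defining representation of the group. Here we consider the tensor product, which is the representation behind Rankin-Selberg convolutions. Let $X$ and $Y$ be the eigenangles of independent Haar matrices $U$ and $U'$ from the same family, with $m$ and $m'$ points, and put
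\[
R=\prod_{j,k}(x_j-y_k).
\]
Thus $|R|^d=|\det(I-U\otimes \overline{U'})|$ for the unitary, even orthogonal and symplectic groups. The average of $|R|^{2\gamma}$ over $U$ is a determinant of the above kind with $dm'$ singularities, placed at the eigenvalues of $U'$.

We will prove that for $-1/2<\gamma<1$ and $f,g\in F\ell^1_1$,
\be\label{main}
\frac{\EH\,|R|^{2\gamma}e^{f(X)+g(Y)}}{\EH\,|R|^{2\gamma}}\ \sim\ e^{mf_0+m'g_0}\,\cG(f,g)
\ee
as $m\to\iy$ with $m-m'$ fixed, where
\be\label{G}
\cG(f,g)=\exp\left(\frac{c(f+g)}{1+\gamma}+\frac{\la f,f\ra-2\gamma\la f,g\ra+\la g,g\ra}{2(1-\gamma^2)}\right).
\ee
The case $\gamma=0$ is (\ref{szego}).

The measure in (\ref{main}) is a two-component log-gas, with exponent $2$ within each component and $2\gamma$ between them. Such systems are known as generalized plasmas. Screening arguments suggest a formula like (\ref{G}), and some special choices of exponents are exactly solvable \cite{FJ,FS}. The loop equation method \cite{J2,BGK} applies when the interaction added to the Vandermonde factors is regular. Here it is singular on the common support. The method then permits only changes of variables that move both components together, and these give only the case $f=g$. The energy is not convex either, since the two components can be interlaced in every possible order. As far as we know, (\ref{main}) is new for every $\gamma\ne0$.

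We proceed as follows. Section 2 deals with the determinants (\ref{Dm}) for a general weight, and Section 3 contains a priori estimates for the coupled ensemble. In Section 4 we prove (\ref{main}) up to an unknown random harmonic function. In Section 5 a correlation inequality for height functions shows that this function is constant, which gives the theorem. The last section shows that the range of $\gamma$ is sharp.

\section{Determinants with a general weight}
\label{s2}

By a {\em weight} we mean a function $w\ge0$ that belongs to $L^p(\T)$ for some $p>1$ and whose logarithm is integrable with mean zero. A {\em test function} is a real element of $F\ell^1_1$ with mean zero. Let $\E_w$ denote expectation for $m$ points with density proportional to the integrand in (\ref{Dm}). These points form the determinantal process of the projection in $L^2(w)$ onto the polynomials in $x$ of degree less than $m$.

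Let $p_k(X)$ be $\sum e^{ik\theta_j}$ if $d=1$ and $\sum2\cos k\theta_j$ if $d=2$. Then $f(X)=\frac2d\Re\sum_{k\ge1}f_kp_k(X)$ for test functions. We collect the traces in the generating function
\[
A_X(\zeta)=\sum_{k\ge1}\overline{p_k(X)}\,\zeta^k,\qquad|\zeta|<1.
\]

We need some facts about orthogonal polynomials on the circle, for which see \cite{S}. Let $\Phi_n$ and $\varphi_n$ be the monic and the orthonormal polynomials for $w\,d\theta/2\pi$. Put $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ and $\lambda_n=\|\Phi_n\|^2$. Then
\be\label{rec}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \lambda_{n+1}=(1-|\alpha_n|^2)\lambda_n\ge1 .
\ee
Let $W$ be the outer function with $|W|^2=w$ and $W(0)=1$. Every polynomial $p$ of degree at most $n$ with $p(0)=1$ satisfies
\be\label{pyth}
\|pW\|_{H^2}^2=\lambda_n+\|pW-\Phi_n^*W\|_{H^2}^2 .
\ee

The degree relevant to $m$ points is $\nu=d(m-1)$. We define a Blaschke product and a harmonic function on the disk by
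\[
b=z\Phi_\nu/\Phi_\nu^*,\qquad \mu=\log\lambda_\nu-\log|\Phi_\nu^*W|^2 .
\]
We write $\mu(\zeta)=\mu(0)+2\Re\sum_{k\ge1}\mu_k\zeta^k$, which gives a meaning to $\la f,\mu\ra$. For $|\zeta|<1$ and $t<1$ we have
\be\label{mu}
\int|\mu(te^{i\theta})|\frac{d\theta}{2\pi}\le3\log(1+\lambda_\nu),\qquad e^{\mu(\zeta)}\ge1-|b(\zeta)|^2 .
\ee
The first bound holds because $\log|\Phi_\nu^*W|^2$ has mean zero on each circle, while its positive part has mean at most $\log(1+\lambda_\nu)$. The second is Bessel's inequality for the functions $\varphi_nW\in H^2$, combined with the Christoffel-Darboux formula
\be\label{CD}
\sum_{n\le\nu}|\varphi_n(\zeta)|^2=|\varphi_\nu^*(\zeta)|^2\,\frac{1-|b(\zeta)|^2}{1-|\zeta|^2}.
\ee

A sequence of pairs $(w,m)$ with $m\to\iy$ will be called {\em flat} if $\lambda_\nu$ is bounded and $\alpha_{\nu+j}\to0$ for every fixed $j\in\Z$. For a flat sequence, (\ref{rec}) shows that $b\to0$ locally uniformly and that
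\be\label{shift}
\|z^j\varphi_\nu-\varphi_{\nu+j}\|\to0,\qquad\|\varphi_\nu^*-\varphi_{\nu+j}^*\|\to0\qquad(j\in\Z).
\ee

In the next two proofs $S$ is multiplication by $z$ in $L^2(\T,w)$, and $B_\zeta=\zeta(S-\zeta)^{-1}=\sum_{k\ge1}\zeta^kS^{-k}$. We let $\Pi$ be the projection onto the span of $1,\dots,z^{m-1}$ if $d=1$, and of $z^{1-m},\dots,z^{m-1}$ if $d=2$. In the second case the flip $(Jv)(z)=v(1/z)$ is unitary and commutes with $\Pi$, and the process belongs to the projection $\Pi(I+J)/2$.

\begin{proposition}\label{p2.1}
Let $s$ be the Schur function with parameters $\alpha_\nu,\alpha_{\nu+1},\dots$. Then
\be\label{mean}
\E_wA_X(\zeta)=\zeta\frac{W'}{W}+\zeta\,\partial_\zeta\mu+\frac{\zeta b's}{1-bs}+\tau(\zeta),
\ee
where $\tau=0$ if $d=1$, and the Taylor coefficients of $(1-\zeta^2)\tau$ are bounded by $3$ if $d=2$. For a flat sequence, $s\to0$ and $\tau\to(d-1)\zeta^2/(1-\zeta^2)$ locally uniformly.
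\end{proposition}
\begin{proof}
The expectation is $\tr\Pi B_\zeta$ if $d=1$. If $d=2$ one has to add $\tau=\tr\Pi B_\zeta J$.

Khrushchev's formula \cite{K} states that the Herglotz transform of $|\varphi_\nu|^2w$ is $(1+bs)/(1-bs)$. This function lies in $H^p$ for some $p>1$. By (\ref{CD}), the diagonal of the kernel of $\Pi$ is therefore
\[
\frac{zb'}{b}|\varphi_\nu|^2w=\nu+1+2\Re\Big(-\frac{z(\Phi_\nu^*)'}{\Phi_\nu^*}+\frac{zb's}{1-bs}\Big),
\]
and (\ref{mean}) follows.

Let $d=2$. The coefficients of $\tau$ are $\tau_k=\tr\Pi S^kJ$, and we have
\[
\tau_0=1,\qquad \tau_{k+1}-\tau_{k-1}=\tr(S^{-1}\Pi S-\Pi)S^{k-1}J .
\]
Here $S^{-1}\Pi S-\Pi$ is the difference of the rank one projections onto $z^{-m}\varphi_\nu^*$ and $z^{1-m}\varphi_\nu$. Moreover, $SJ$ preserves the span of $z^{2-m},\dots,z^{m-1}$ and has trace zero there. So $\tau_1$ is its diagonal entry at $z^{1-m}\varphi_\nu^*$. This proves the bound.

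All the diagonal entries just mentioned have the form $\la z^j\varphi_\nu,\varphi_\nu^*\ra_{L^2(w)}$. For a flat sequence they tend to zero, by (\ref{shift}) and the identity $\la\varphi_n,\varphi_n^*\ra_{L^2(w)}=-\bar\alpha_{n-1}$. Finally, $s\to0$ because each of its Schur parameters tends to zero.
\end{proof}

\begin{proposition}\label{p2.2}
For fixed $j\in\Z$, as $t\to1$,
\[
(1-t^2)^2\int\Var_wA_X(te^{i\theta})\frac{d\theta}{2\pi}\le\sqrt{1-|\alpha_{\nu+j}|^2}+o(1),
\]
uniformly in $w$ and in $m>|j|$.
\end{proposition}
\begin{proof}
The operator $T=(I-\Pi)B_\zeta\Pi$ has rank one, and for $d=1$ the variance is $\|T\|^2$. The average of $\|T\|^2$ over $\theta$ equals
\[
\frac12\sum_{k\ge1}t^{2k}\|[\Pi,S^k]\|_2^2\le\frac12\sum_{k\ge1}t^{2k}\|[\Pi,S^k]\|_1,
\]
where the subscripts indicate the Hilbert-Schmidt and trace norms. By (\ref{rec}), $\|[\Pi,S]\|_1=2\sqrt{1-|\alpha_\nu|^2}$. Comparing $\Pi$ with the projection onto $\nu+j+1$ consecutive monomials, we obtain
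\[
\tfrac12\|[\Pi,S^k]\|_1\le k\sqrt{1-|\alpha_{\nu+j}|^2}+|j| .
\]
This settles the case $d=1$.

For $d=2$ let $v_1$ and $v_2$ be unit vectors in the ranges of $T$ and $T^*$. The variance is
\[
\tfrac14\|(I+J)T(I+J)\|_2^2=\|T\|^2\big(1+\la Jv_1,v_1\ra\big)\big(1+\la Jv_2,v_2\ra\big).
\]
Since $J$ and $JS$ are selfadjoint, $|\Im\zeta|\,|\la Jv,v\ra|\le\|(S-\zeta)v\|$ for every unit vector $v$. Hence the variance exceeds $\|T\|^2$ by at most
\[
2\|T\|\,\big(\|(S-\zeta)T\|+\|T(S-\zeta)\|\big)/|\Im\zeta| .
\]
Now $(S-\zeta)T=[\Pi,S]B_\zeta\Pi$ and $T(S-\zeta)=(I-\Pi)B_\zeta[\Pi,S]$. The squared norms of both operators have average at most $2/(1-t^2)$. Also $\|T\|\le(1-t)^{-1}$. We use these bounds where $|\Im\zeta|\ge(1-t)^{1/4}$. On the remaining arcs we bound the variance by $4(1-t)^{-2}$.
\end{proof}

Next we show that $\mu$ is insensitive to smooth factors and to finitely many singularities.

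\begin{proposition}\label{p2.3}
Let $(w,m)$ be flat, and let $\hat w=we^f\prod_{k=1}^r|z-z_k|^{2\gamma_k}$ be a weight. Here the test function $f$, the number $r$ and the exponents $\gamma_k\in[-1,1]$ are fixed, while the points $z_k\in\T$ may vary arbitrarily. Then for fixed $l$ the sequence $(\hat w,m+l)$ is flat, and $\hat\mu-\mu\to0$ locally uniformly.
\end{proposition}
\begin{proof}
Given $\eps>0$, there are polynomials $q_\pm$ of degree at most $L=L(\eps)$ such that
\[
q_\pm(0)=1,\qquad|q_\pm|^2(\hat w/w)^{\pm1}\le1+\eps\quad\mbox{on }\T.
\]
It suffices to check this for each factor. For $e^{\pm f}$, approximate the reciprocal of its outer function. For $|1-z|^{2\gamma}$ take $t$ near $1$. If $\gamma\ge0$, use a Taylor polynomial of $(1-tz)^{-\gamma}$. If $\gamma<0$, use $1-z$ times a Taylor polynomial of $(1-tz)^{-\gamma-1}$.

By (\ref{pyth}), $\hat\lambda_{n+L}\le(1+\eps)\lambda_n$ and $\lambda_{n+L}\le(1+\eps)\hat\lambda_n$ for all $n$. Thus $\hat\lambda_{\nu+j}/\lambda_\nu\to1$ for each $j$, which proves flatness.

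Next apply (\ref{pyth}) to $\hat w$ with $p=q_+\Phi_\nu^*$. It shows that $q_+\Phi_\nu^*\hat W$ is within $O(\sqrt\eps)+o(1)$ of $\hat\Phi_{\nu+L}^*\hat W$ in $H^2$, and hence of $\hat\Phi_{\nu+dl}^*\hat W$. Furthermore, $q_+\hat W/W$ equals $1$ at the origin and is bounded by $\sqrt{1+\eps}$, so it is within $\sqrt\eps$ of $1$ in $H^2$. Therefore $\hat\Phi^*_{\nu+dl}\hat W-\Phi_\nu^*W\to0$ locally uniformly. By (\ref{mu}) we may take logarithms.
\end{proof}

The last proposition of this section contains a relative Szeg\H{o} theorem. The Gaussian behavior under flatness is in essence due to Breuer and Duits \cite{BD} and to Duits and Kozhan \cite{DK}. We also need the linear term. Put $c_0(f)=(d-1)\sum_{k\ge1}f_{2k}$, so that $c(f)=c_0(f)+\la f,\log\rho\ra$.

\begin{proposition}\label{p2.4}
Let $f$ be a test function.
\begin{enumerate}
\item[(i)] For every weight, $\lambda_{dm}/2\le D_{m+1}(w)/D_m(w)\le2\lambda_\nu$ and $D_m(w)\ge(\lambda_\nu/2)^m$. Moreover, with $C$ depending only on a bound for the norm of $f$,
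\[
\E_we^{f(X)}\le C\lambda_\nu^C\,e^{\la f,\log w\ra}.
\]
\item[(ii)] For a flat sequence, $D_{m+1}(w)/D_m(w)=e^{\mu(0)}+o(1)$ and
\[
\E_we^{f(X)}=\exp\Big(\la f,\log w+\mu\ra+c_0(f)+\tfrac12\la f,f\ra+o(1)\Big).
\]
\item[(iii)] For a flat sequence with $d=1$, $\E_w\prod_j x_j^k\to0$ for each integer $k\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ratio $D_{m+1}/D_m$ is the least squared norm of a monic polynomial in $x$ of degree $m$. This gives the lower bounds. For $d=1$ the ratio equals $\lambda_{\nu+1}$. For $d=2$ the minimizer is $z^{-m}(z\Phi_{\nu+1}+\Phi_{\nu+1}^*)$, and the ratio equals $\lambda_{\nu+1}(1+\alpha_{\nu+1})$.

For the exponential moments we insert (\ref{mean}) into
\[
\log\E_we^{f(X)}=\int_0^1\E_{we^{tf}}f(X)\,dt .
\]
By the Schwarz-Pick lemma, the third term of (\ref{mean}) is at most $2/(1-|\zeta|^2)$ in modulus. So its $k$th coefficient is $O(k)$, as is $\tau_k$. The coefficients of $\mu$ are bounded by (\ref{mu}), and the factor $e^{tf}$ changes $\lambda_\nu$ by at most a bounded factor. This proves (i). Statement (ii) follows from Propositions \ref{p2.1} and \ref{p2.3} by dominated convergence.

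The expectation in (iii) is the determinant of the contraction $\Pi S^k\Pi$. For $k>0$ its modulus is at most $\|\Pi z^k\varphi_\nu\|$, which tends to zero by (\ref{shift}). For $k<0$ take complex conjugates.
\end{proof}

\section{Estimates for the coupled ensemble}
\label{s3}

From now on $m=N+l$ and $m'=N+l'$, with $l,l'$ fixed and $N\to\iy$. Let
\[
Z_{l,l'}=D_m(\rho)D_{m'}(\rho)\,\EH|R|^{2\gamma},
\]
and let $\PP_{l,l'}$ be the law of $(X,Y)$ weighted by $|R|^{2\gamma}$. We write $\E$ for its expectation. Notice that $D_m(\rho)$ is $1/2$ for $SO(2m)$ and $1$ otherwise.

Given $Y$, the points $X$ form the ensemble of Section \ref{s2} with weight
\be\label{wY}
w_Y=\rho\prod_k|x-y_k|^{2\gamma},\qquad\mbox{for which}\quad\la f,\log w_Y\ra=\la f,\log\rho\ra-\gamma f(Y).
\ee
We denote the corresponding $\lambda_\nu$ and $\mu$ by $\lambda_Y$ and $\mu_Y$. Interchanging the two components defines $\lambda_X$ and $\mu_X$.

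\begin{proposition}\label{p3.1}
If $-1/2<\gamma\le1$, then $\EH|R|^{2\gamma}\le C^N$.
\end{proposition}
\begin{proof}
Since $|\Delta(X)\Delta(Y)R|=|\Delta(X\cup Y)|$, we have $\EH|R|^2\le2\binom{m+m'}{m}$. This covers $0\le\gamma\le1$.

Let $2\gamma=-q$ with $0<q<1$. By Proposition \ref{p2.4}(i), adding a point decreases the moment by at most a factor $2$. So we may assume $m=m'=N$. We use Cauchy's determinant, as is customary for neutral Coulomb gases \cite{Fr}. The distance between the angles $\theta$ of $x$ and $\theta'$ of $y$ is at most $C|x-y|/|\sin\theta'|^{d-1}$. Hadamard's inequality therefore gives
\[
\Big|\frac{\Delta(X)\Delta(Y)}{R}\Big|=\Big|\det\frac1{x_j-y_k}\Big|\le C^N\prod_k|\sin\theta_k'|^{1-d}\prod_jM(\theta_j),
\]
where $M(\theta)^2=\sum_k{\rm dist}(\theta,\theta'_k)^{-2}$.

Outside the arcs of radius $1/t$ about the $\theta_k'$, the integral of $M^2$ is at most $2Nt$. So the set where $M>t$ has measure at most $4N/t$, and $\int M^q\le CN^q$. Hadamard's inequality also gives $|\Delta|^2\le(4N)^N$. Integrating first over $X$ and then over $Y$, we find
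\[
\EH|R|^{-q}\le C^N N!^{-2}(4N)^{(2-q)N}N^{qN}\le C_1^N .
\]
\end{proof}

Until the last section we assume $-1/2<\gamma<1$.

\begin{proposition}\label{p3.2}
There are $C,\eps>0$ such that $\PP_{l,l'}(\lambda_Y>t)\le(C/t)^{\eps m}$, and likewise for $\lambda_X$. On each bounded set of test functions, $\E\,e^{f(X)+g(Y)}$ is bounded uniformly for large $N$.
\end{proposition}
\begin{proof}
Choose $\eps$ with $-1/2<\gamma(1+\eps)<1$. By Jensen's inequality and Propositions \ref{p2.4}(i) and \ref{p3.1},
\[
\E(\lambda_Y/2)^{\eps m}\le\E D_m(w_Y)^\eps=\frac{\EH D_m(w_Y)^{1+\eps}}{\EH D_m(w_Y)}\le C^N .
\]
This is the first assertion. In particular, each moment of $\lambda_Y$ stays bounded.

By (\ref{wY}) and Proposition \ref{p2.4}(i), $\E\,e^{u(X)+\gamma u(Y)}\le C\,\E\lambda_Y^C$. The same holds with $X$ and $Y$ interchanged. Since $\gamma^2\ne1$, we can write $(f,g)=(u,\gamma u)+(\gamma v,v)$ and apply the Cauchy-Schwarz inequality.
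\end{proof}

It follows that $\E|f(X)|^2\le C\|f\|^2$. Thus $A_X$ and $A_Y$ are tight in the topology of locally uniform convergence, and the exponential moments are equicontinuous in $f$ and $g$. The proposition also provides the uniform integrability needed below.

The next statement is the part of (\ref{main}) that is accessible by the method of \cite{J2}.

\begin{proposition}\label{p3.3}
For test functions $u$ and $v$,
\[
\E\,e^{(u+v)(X)+(u-v)(Y)}=\big(\cG(u,u)+o(1)\big)\,\E\,e^{v(X)-v(Y)} .
\]
Hence in every limit in law, $A_X+A_Y$ is Gaussian and independent of $A_X-A_Y$.
\end{proposition}
\begin{proof}
It is enough to consider trigonometric polynomials. Weight the measure by $e^{f(X)+g(Y)}$. In all variables substitute $\theta\mapsto\theta+\eps\eta(\theta)$, where $\eta$ is the conjugate function of $u$. The derivative at $\eps=0$ of the logarithm of the density times the Jacobian is bounded for each $N$, and so it has expectation zero.

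This derivative consists of two parts. The first is
\[
\frac1d\sum_{a,a'}\gamma_{aa'}\frac{\eta(\theta_a)-\eta(\theta_{a'})}2\cot\frac{\theta_a-\theta_{a'}}2 .
\]
The sum runs over the angles of both components, taken with both signs if $d=2$. The coefficient $\gamma_{aa'}$ is $1$ within a component and $\gamma$ otherwise. The diagonal terms are $\eta'(\theta_a)$, and they account for the Jacobian. The second part is the sum over $X$ of
\[
\eta\,\big(f'+(\log\rho)'-(d-1)\cot\theta\big),
\]
together with the corresponding sum over $Y$.

All summands are trigonometric polynomials. The two parts equal
\[
dN(1+\gamma)\big(u(X)+u(Y)\big)\qquad\mbox{and}\qquad-dN\big(2c(u)+\la u,f+g\ra\big),
\]
up to fixed polynomials in finitely many $p_k(X)$, $p_k(Y)$, $k\ge1$, and their conjugates. By Proposition \ref{p3.2}, the weighted mean of $u(X)+u(Y)$ is therefore
\[
\frac{2c(u)+\la u,f+g\ra}{1+\gamma}+O(1/N).
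\]
Put $f=tu+v$ and $g=tu-v$, and integrate over $0\le t\le1$.
\end{proof}

\section{The limit up to a harmonic function}
\label{s4}

We pass to a subsequence along which, for every $(l,l')$, the following converge jointly in law: the functions $A_X$ and $A_Y$, and the quantities $\lambda_\nu,\mu,b,s,\tau,(\alpha_{\nu+j})_{j\in\Z}$ belonging to both $w_X$ and $w_Y$. All of these are tight. We use the same symbols for the limits.

\begin{proposition}\label{p4.1}
In the limit, $\alpha_{\nu+j}=0$ almost surely for every $j$ and for both weights.
\end{proposition}
\begin{proof}
Let $\theta$ be uniformly distributed and independent of $(X,Y)$. For $\zeta=te^{i\theta}$ put
\[
a=(1-t^2)A_X(\zeta),\qquad a'=(1-t^2)A_Y(\zeta),\qquad\xi=a-\E(a\,|\,Y,\theta),
\]
and define $\xi'$ symmetrically. We first let $N\to\iy$ and then $t\to1$.

By (\ref{mean}), $a+\gamma a'-\xi$ is $1-t^2$ times
\[
\zeta\,\partial_\zeta\mu_Y+\frac{\zeta b's}{1-bs}+\tau+\zeta\frac{W_\rho'}{W_\rho},
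\]
where $W_\rho$ is the outer function of $\rho$. The limit functions $\mu_Y$, $b$ and $s$ have nontangential limits almost everywhere, by (\ref{mu}) and Fatou's theorem. At such points their derivatives are $o(1/(1-t))$. The boundary values of the bounded function $1-bs$ are nonzero almost everywhere. The mean square of $(1-\zeta^2)\tau$ is $O(1/(1-t))$. Finally, $W_\rho'/W_\rho$ can be singular only at $\pm1$. Consequently
\[
a+\gamma a'-\xi\to0,\qquad a'+\gamma a-\xi'\to0
\]
in probability.

By Proposition \ref{p2.2}, $\xi$ and $\xi'$ are bounded in $L^2$. Hence $(a,a')$ has a square integrable limit in law along some sequence $t\to1$. In this limit $\xi=a+\gamma a'$, and $\E(\xi\,|\,a')=0$ by uniform integrability.

By Proposition \ref{p3.3}, the coefficients of $A_X+A_Y$ are independent Gaussians with variances $2k/(1+\gamma)$ and bounded means of period two. So the limit $a+a'$ is a centered complex Gaussian with $\E|a+a'|^2=2/(1+\gamma)$, independent of $a-a'$. We also have the two identities
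\[
a+a'=\xi+(1-\gamma)a',\qquad\xi=\tfrac{1+\gamma}2(a+a')+\tfrac{1-\gamma}2(a-a').
\]
The first gives $\E|\xi|^2=\E\,\xi\,\overline{(a+a')}$, and the second shows that this equals $1$.

On the other hand, Fatou's lemma and Proposition \ref{p2.2} give $\E|\xi|^2\le\E\sqrt{1-|\alpha_{\nu+j}|^2}$. Thus $\alpha_{\nu+j}=0$ for $w_Y$. The same argument applies to $w_X$.
\end{proof}

The conclusions of Section \ref{s2} for flat sequences now hold in probability for $w_X$ and $w_Y$. We combine them with the domination theorem for determinantal processes \cite{G,L}. It states that if one subspace is contained in another, then the processes of the two projections can be coupled so that the first configuration is contained in the second.

\begin{proposition}\label{p4.2}
In the limit, put $\kappa=(\mu_Y-\mu_X)/2$.
\begin{enumerate}
\item[(i)] The harmonic function $\kappa$ is bounded by a nonrandom constant, and for test functions $f,g$,
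\be\label{cond}
\E\big(e^{f(X)+g(Y)}\,\big|\,\kappa\big)=\cG(f,g)\exp\frac{\la f-g,\kappa\ra}{1-\gamma}.
\ee
\item[(ii)] The laws of $\kappa$ for different $(l,l')$ are mutually absolutely continuous. The law for $(0,0)$ is invariant under $\kappa\mapsto-\kappa$. For bounded $\Psi$,
\[
\lim\frac{Z_{l,-l}}{Z_{0,0}}\cdot\E_{l,-l}\Psi(\kappa)=\E_{0,0}\,e^{2l\kappa(0)}\Psi(\kappa).
\]
\item[(iii)] If $d=1$, then $\prod x_j/\prod y_k$ is asymptotically uniform on $\T$ and independent of $(A_X,A_Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Suppose first that $e^f=|q(x)|^2$ for a polynomial $q$ of degree $L$. Such test functions are dense, since $e^{f/2}$ can be approximated by trigonometric polynomials.

Given $Y$, the $m$-point ensembles for $w_Y$ and $w_Ye^f$ both belong to subspaces of the polynomials of degree less than $m+L$ in $L^2(w_Y)$. So they can be coupled to differ in at most $2L$ points. By Proposition \ref{p2.3}, such a change alters $\mu_X$ by $o(1)$. In other words, weighting by $e^{f(X)}$ does not asymptotically affect the conditional law of $\mu_X$ given $Y$.

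Let $\cL(f,g)$ be the conditional expectation of $e^{f(X)+g(Y)}$ given $(\mu_X,\mu_Y)$, in the limit. The preceding remark, together with (\ref{wY}) and Proposition \ref{p2.4}(ii), yields
\begin{align*}
\cL(f,\gamma f+g)&=\exp\big(c(f)+\la f,\mu_Y\ra+\tfrac12\la f,f\ra\big)\,\cL(0,g),\\
\cL(f+\gamma g,g)&=\exp\big(c(g)+\la g,\mu_X\ra+\tfrac12\la g,g\ra\big)\,\cL(f,0),
\end{align*}
the second by interchanging the components. By continuity these hold for all test functions. One solution is
\be\label{sol}
\cG(f,g)\exp\frac{\la f-\gamma g,\mu_Y\ra+\la g-\gamma f,\mu_X\ra}{1-\gamma^2}.
\ee
The quotient $r$ of $\cL$ by (\ref{sol}) satisfies $r(f,g)=r(0,g-\gamma f)=r(f-\gamma g,0)$. Iterating and using $|\gamma|<1$, we get $r=r(0,0)=1$.

Now take $f=g=\pm u$ and compare with Proposition \ref{p3.3}. We find
\[
\E\cosh\frac{\la u,\mu_X+\mu_Y\ra}{1+\gamma}=1 .
\]
So $\mu_X+\mu_Y$ is a constant function, and (\ref{sol}) becomes (\ref{cond}). The constant is $\log(\lambda_X\lambda_Y)$, which is bounded by Proposition \ref{p3.2}. Both $\mu_X$ and $\mu_Y$ are nonnegative by (\ref{mu}), since $b=0$ in the limit. Hence $\kappa$ is bounded.

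(ii): Passing from $l$ to $l+1$ multiplies the unnormalized law of $Y$ by
\[
D_{m+1}(w_Y)/D_m(w_Y)=e^{\mu_Y(0)}+o(1).
\]
Given $Y$, the new configuration can be obtained by adding one point to $X$. By Proposition \ref{p2.3} neither $\mu_X$ nor $\mu_Y$ changes in the limit. Thus the unnormalized law of $(\mu_X,\mu_Y)$ is multiplied by $e^{\mu_Y(0)}$. Increasing $l'$ multiplies it by $e^{\mu_X(0)}$ in the same way. The symmetry for $(0,0)$ comes from interchanging $X$ and $Y$.

(iii): Condition on $Y$ and apply Proposition \ref{p2.4}(iii) to $w_Ye^f$. It follows that $\E\,(\prod x_j/\prod y_k)^ne^{f(X)+g(Y)}\to0$ for all integers $n\ne0$ and all test functions $f,g$.
\end{proof}

\section{Height functions and the limit theorem}
\label{s5}

It remains to show that $\kappa$ is constant. A nonconstant $\kappa$ would mean that different parts of the spectrum are in different microscopic states. To rule this out we fix the set $X\cup Y$ and encode its partition into two components by a height function. The correspondence between neutral log-gases and height models is classical; see \cite{KH}.

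Let $\Omega$ be the unit disk if $d=1$ and its upper half if $d=2$. Let $\Gamma$ be the part of $\partial\Omega$ on the circle. Conditions on ``the diameter'' $(-1,1)$ below apply only when $d=2$.

Fix $2N$ distinct sites on $\Gamma\setminus\{\pm1\}$. A {\em height function} is an integer valued step function $h(\theta)$ on $\Gamma$ that jumps by $\sigma_a=\pm1$ at each site $a$, and nowhere else. The sites with $\sigma_a=1$ form $X$, and the others form $Y$. They have $N+l$ and $N-l$ points, where $l=0$ if $d=1$ and $2l=h(\pi)-h(0)$ if $d=2$. We have
\be\label{split}
|\Delta(X)\Delta(Y)|^2|R|^{2\gamma}=|\Delta(X\cup Y)|^{1+\gamma}B(h),\qquad B(h)=\prod_{a<a'}|x_a-x_{a'}|^{(1-\gamma)\sigma_a\sigma_{a'}} .
\ee

Put $V=0$ if $d=1$ and $V=h(0)+(2l/\pi)\arg\zeta$ if $d=2$. Then $V+u_h$ is a harmonic extension of $h$, where
\be\label{uh}
u_h(\zeta)=\bar h+\frac1\pi\Im\sum_{k\ge1}\overline{\big(p_k(X)-p_k(Y)\big)}\,\frac{\zeta^k}k .
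\ee
Here $\bar h$ is the mean of $h$ if $d=1$, and $\bar h=0$ if $d=2$.

Dirichlet integrals involving $V$ may diverge at the origin. We renormalize them by omitting $|\zeta|<r$, subtracting $\int_{\Omega,|\zeta|>r}|\nabla V|^2$, and letting $r\to0$. With this convention,
\be\label{orth}
\int_\Omega|\nabla(V+\phi)|^2=\int_\Omega|\nabla\phi|^2\qquad\mbox{if $\phi$ vanishes on the diameter.}
\ee

Let $K$ be a closed, simply connected Lipschitz domain in the open disk, and let $\Sigma=\partial K\cap\Omega$, oriented counterclockwise. If $d=2$, we assume that $K$ is symmetric about the real axis and has $0$ in its interior. Let $H$ be a Lipschitz function on $\Sigma$. If $d=2$, we assume that its values at the right and left ends of $\Sigma$ belong to $\{1,-1\}$, and we say that $h$ {\em matches} $H$ if $h(0)$ and $h(\pi)$ equal these values. If $d=1$, every $h$ matches $H$. In both cases $H$ determines $l$ and $V$.

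Choose a Lipschitz function $F$ on $K\cap\overline\Omega$ that vanishes on the diameter and satisfies $V+F=H$ on $\Sigma$. Put $\beta=\pi(1-\gamma)/2$ and
\[
Q(\phi)=\min\Big\{\int_\Omega|\nabla v|^2\;:\;v\in H^1_0(\Omega),\ v=\phi\mbox{ on }K\cap\Omega\Big\}.
\]
We then define
\be\label{omega}
\omega(H)=\sum_{h\ {\rm matches}\ H}B(h)\exp\Big(\beta\int_{K\cap\Omega}|\nabla(V+F)|^2-\beta Q(F-u_h)\Big).
\ee

We will use the theorem of Ahlswede and Daykin \cite{AD}. It states that if four nonnegative functions on a finite distributive lattice satisfy $F_1(h)F_2(h')\le F_3(h\vee h')F_4(h\wedge h')$, then their sums satisfy the same inequality.

\begin{proposition}\label{p5.1}
For every choice of sites, $\omega(H)\le\omega(|H|)$.
\end{proposition}
\begin{proof}
Obtain $h^\eps$ from $h$ by replacing each jump with a linear ramp on an arc of length $\eps$. The Dirichlet integral of a function of the form (\ref{uh}) is $(\pi d)^{-1}\sum|p_k(X)-p_k(Y)|^2/k$. The Fourier series of the logarithm then gives
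\[
\beta\int_\Omega|\nabla u_{h^\eps}|^2=C_\eps-\log B(h)+o(1),
\]
where $C_\eps$ depends on the sites but, since $\sigma_a^2=1$, not on $h$.

Let $E(h^\eps,H)$ be the least Dirichlet integral over $\Omega\setminus K$ of a function that equals $h^\eps$ on $\Gamma$, equals $H$ on $\Sigma$, and is constant on each of the two remaining pieces of the diameter. Extend such a function into $K$ by $V+F$. The result differs from $V+u_{h^\eps}$ by an element of $H^1_0(\Omega)$. By (\ref{orth}) and the orthogonality of harmonic functions to $H^1_0$,
\[
E(h^\eps,H)+\int_{K\cap\Omega}|\nabla(V+F)|^2=\int_\Omega|\nabla u_{h^\eps}|^2+Q(F-u_{h^\eps}).
\]
Thus the summand in (\ref{omega}) is the limit of $\exp(C_\eps-\beta E(h^\eps,H))$.

The height functions with a given parity of $h(0)$ form a distributive lattice. The difference of two of them is even and jumps by at most $2$, so it does not change sign within a ramp. Hence $h\mapsto h^\eps$ respects $\vee$ and $\wedge$. Replacing two functions by their maximum and minimum preserves the sum of their Dirichlet integrals. Therefore, if $h$ matches $H$ and $h'$ matches $-H$, then
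\[
E\big((h\vee h')^\eps,|H|\big)+E\big((h\wedge h')^\eps,-|H|\big)\le E(h^\eps,H)+E(h'^\eps,-H).
\]

Let $\eps\to0$ and apply the Ahlswede-Daykin theorem to the sublattice $|h|\le n$. The substitution $h\mapsto-h$ shows that the sums for $\pm H$ are equal, and so are the sums for $\pm|H|$. Take square roots, let $n\to\iy$, and add the contributions of the two parities.
\end{proof}

Now integrate over the sites and put
\[
\omega_N(H)=\frac1{Z_{0,0}\,(2N)!}\int\omega(H)\,|\Delta(X\cup Y)|^{1+\gamma}\prod_a\rho(\theta_a)\frac{d\theta_a}{2\pi}.
\]
For a function $G$ on $\Sigma$, let $\cD(G)$ be the least Dirichlet integral over $\Omega\setminus K$ of an extension of $G$ that is constant on each remaining piece of the diameter. No condition is imposed on $\Gamma$. Let $\tilde\kappa$ be the harmonic conjugate of $\kappa$ that vanishes at $0$.

\begin{proposition}\label{p5.2}
There is a constant $C_K>0$, independent of $H$, such that
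\[
\lim\omega_N(H)=C_K\,\E_{0,0}\exp\left(\int_\Sigma\kappa\,dH-\beta\,\cD\Big(H-\frac{\tilde\kappa}{2\beta}\Big)-\frac1{4\beta}\int_{K\cap\Omega}|\nabla\kappa|^2\right).
\]
\end{proposition}
\begin{proof}
By (\ref{split}),
\be\label{omN}
\omega_N(H)=\frac{Z_{l,-l}}{Z_{0,0}}\exp\Big(\beta\int_{K\cap\Omega}|\nabla(V+F)|^2\Big)\,\E_{l,-l}\sum_he^{-\beta Q(F-u_h)},
\ee
where the sum runs over the matching height functions of $(X,Y)$. For $d=2$ there is exactly one. For $d=1$ they differ by integers, and $e^{-2\pi i\bar h}=\prod x_j/\prod y_k$.

The sum is a bounded continuous function of $A_X-A_Y$ and, for $d=1$, of this phase. We may therefore pass to the limit. For $d=1$, Proposition \ref{p4.2}(iii) turns the sum into an integral over all real values of $\bar h$.

By (\ref{cond}) and (\ref{uh}), given $\kappa$ the limit of $u_h-\bar h$ is a Gaussian harmonic function. Its mean is $\psi=\tilde\kappa/(2\beta)$, and its Cameron-Martin norm is $(2\beta\int_\Omega|\nabla\,\cdot\,|^2)^{1/2}$. Completing the square shows that the conditional expectation of the sum in (\ref{omN}) is $C_Ke^{-\beta I}$, where
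\[
I=\min_\phi\Big(\int_\Omega|\nabla\phi|^2+Q(F-\psi-\phi)\Big).
\]
The minimum is over harmonic $\phi$ vanishing on the diameter. The constant $C_K$ depends only on $Q$ and the covariance.

By orthogonality, $I$ is the least Dirichlet integral of a function on $\Omega$ that equals $F-\psi$ on $K\cap\Omega$ and vanishes on the diameter. By (\ref{orth}),
\[
I=\int_{K\cap\Omega}|\nabla(V+F-\psi)|^2+\cD(H-\psi).
\]
When we expand the square, the first term cancels the exponential factor in (\ref{omN}). The cross term is evaluated by Stokes' theorem:
\[
\int_{K\cap\Omega}\nabla(V+F)\cdot\nabla\tilde\kappa=\int_{K\cap\Omega}d\kappa\wedge d(V+F)=\int_\Sigma\kappa\,dH-2l\kappa(0).
\]
The last term comes from a small semicircle about the origin. It is cancelled by the factor $e^{2l\kappa(0)}$ in Proposition \ref{p4.2}(ii).
\end{proof}

We now let $K$ grow until it nearly cuts $\Omega$ in two.

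\begin{proposition}\label{p5.3}
Almost surely $\kappa$ is a constant function.
\end{proposition}
\begin{proof}
By Proposition \ref{p4.2}(ii) it is enough to consider $(l,l')=(0,0)$. Since $\kappa$ is bounded, $\int|\nabla\kappa|^2(1-|\zeta|)<\iy$. By the theorems of Fatou and Fubini, almost every $z\in\T$ has the following property. With probability one, $\kappa$ has a nontangential limit $\kappa(z)$ and a finite Dirichlet integral over every Stolz angle at $z$. Fix two such points $z_1\ne z_2$. If $d=2$, take $\Im z_1>0$ and $z_2=\bar z_1$.

Map the disk conformally onto the strip $\{\xi+i\eta:|\eta|<1\}$ so that $z_1$ and $z_2$ go to $\xi=+\iy$ and $\xi=-\iy$. If $d=2$, let the diameter go to $\xi=0$. Dirichlet integrals are unchanged by this map. Let $K$ be the rectangle $|\xi|\le L$, $|\eta|\le\eta_0$, where $\eta_0\in(1/2,1)$ is fixed and so large that the origin of the disk is an interior point for large $L$. Put
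\[
H=\pm(1-|\xi|/L)\quad\mbox{on the sides }\eta=\pm\eta_0,\qquad H=0\quad\mbox{on the sides }|\xi|=L .
\]

We examine the three terms in Proposition \ref{p5.2} as $L\to\iy$. First, extending $H$ and $|H|$ from the long sides independently of $\eta$, and by zero for $|\xi|>L$, shows that $\cD(H)$ and $\cD(|H|)$ are $O(1/L)$.

Second, a function on $K$ can be extended by reflection in the sides and then cut off to a constant at each end. By Poincar\'e's inequality this gives $\cD(\tilde\kappa)\le C\int_K|\nabla\kappa|^2$, with $C$ independent of $L$. The last integral stays bounded almost surely, because the region $|\eta|\le\eta_0$ approaches $z_1$ and $z_2$ nontangentially. Hence the random variables
\[
M_L=\exp\Big(-\frac1{4\beta}\Big[\cD(\tilde\kappa)+\int_{K\cap\Omega}|\nabla\kappa|^2\Big]\Big)\le1
\]
satisfy $\liminf M_L>0$ almost surely.

Third, the two long sides are traversed in opposite directions. Therefore
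\[
\int_\Sigma\kappa\,d|H|\to0,\qquad\int_\Sigma\kappa\,dH\to\pm2\delta,
\]
boundedly, where $\delta=\kappa(z_1)-\kappa(z_2)$ if $d=1$ and $\delta=\kappa(z_1)$ if $d=2$.

Since $\sqrt\cD$ is a seminorm, Propositions \ref{p5.1} and \ref{p5.2} and dominated convergence now give
\[
\E\,M_Le^{\pm2\delta}\le\E\,M_L+o(1).
\]
The symmetry $\kappa\mapsto-\kappa$ leaves $M_L$ unchanged. Hence $\E\,M_L(\cosh2\delta-1)\le o(1)$, and $\delta=0$ by Fatou's lemma. So the boundary values of the bounded harmonic function $\kappa$ are constant almost everywhere.
\end{proof}

We can now conclude.

\begin{theorem}\label{t5.4}
Let $X$ and $Y$ be the nontrivial eigenangles of independent Haar matrices from the same one of the five families, with $m$ and $m'$ points, where $m-m'$ is fixed. Let $-1/2<\gamma<1$, and let $f,g\in F\ell^1_1$ be complex valued, and even if $d=2$. Then
\[
\frac{\EH\,|R|^{2\gamma}e^{f(X)+g(Y)}}{\EH\,|R|^{2\gamma}}\sim e^{mf_0+m'g_0}\,\cG(f,g)\qquad\mbox{as }m\to\iy,
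\]
with $\cG$ given by (\ref{G}).
\end{theorem}
\begin{proof}
We may assume $f_0=g_0=0$. Every subsequence has a further subsequence as in Section \ref{s4}. By (\ref{cond}) and Proposition \ref{p5.3}, the limit law along it is the Gaussian law with Laplace transform $\cG$. By Proposition \ref{p3.2} the exponential moments converge, for complex $f$ and $g$ as well.
\end{proof}

In particular, under the weighted measure the pairs $(p_k(X),p_k(Y))$, $k\ge1$, converge to independent Gaussian pairs. Each member of the $k$th pair has variance $k/(1-\gamma^2)$, and their correlation coefficient is $-\gamma$.

\section{The range of the exponent}

For $\gamma\le-1/2$ the moments in (\ref{main}) are infinite. At the other end of the range, the smooth linear statistics cease to be bounded.

\begin{proposition}
Let $m=m'=N$ and $\gamma\ge1$. Then the left side of (\ref{main}) is unbounded for some real trigonometric polynomials $f,g$ with mean zero. Moreover,
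\[
\log\EH|R|^{2\gamma}\ge\tfrac d2(\gamma-1)N^2-O(N\log N).
\]
\end{proposition}
\begin{proof}
For the lower bound, apply Jensen's inequality with respect to independent points whose density is proportional to $1+\cos\theta$ in $X$ and to $1-\cos\theta$ in $Y$. The mean of $\log|x-x'|$ is then $-d/4$ within a component and $d/4$ between the components. The remaining factors contribute $O(N\log N)$.

If $\gamma=1$, then $X$ is a uniformly chosen half of the Haar ensemble with $2N$ points. So the variance of $v(X)-v(Y)$ is of order $N$ for $v=\cos\theta$. By symmetry $\E\,e^{v(X)-v(Y)}=\E\cosh(v(X)-v(Y))$, which is unbounded.

Let $\gamma>1$. The inequality $t|1-z|^2\le|1-tz|^2$ on $\T$ gives, for $0<t<1$,
\[
\log|R|^2\le dN^2\log\frac1t+\frac2d\sum_{k\ge1}\frac{t^k}k|p_k(X)p_k(Y)| .
\]
Choose $t$ near $1$, then $k_0$ large and $\eps$ small. On the event that $|p_k(X)|\le\eps N$ for all $k\le k_0$, we then have $\log|R|^{2\gamma}\le d(\gamma-1)N^2/4$. By the lower bound, the weighted probability of this event tends to zero. So one of the exponential moments of $\pm\Re p_k(X)$ and $\pm\Im p_k(X)$, $k\le k_0$, is unbounded.
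\end{proof}

Together with Proposition \ref{p3.1}, this shows that the logarithm of the moment changes from $O(N)$ to order $N^2$ as $\gamma$ passes $1$.

Two questions are left open. Theorem \ref{t5.4} does not evaluate the normalizing moment $\EH|R|^{2\gamma}$ itself. It also does not cover sizes whose difference is unbounded, because Proposition \ref{p5.1} uses the symmetry between the two components.

\end{document}
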